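\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{array,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\dif}{\,\mathrm d}
\newcommand{\Pz}{\mathbb P_0}
\newcommand{\Ez}{\mathbb E_0}
\newcommand{\MM}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ty}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\xrightarrow{\Pz}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

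\title{Consistency and inconsistency of Bayesian order selection\\ in hidden Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the ordinary Bayesian posterior identifies the number of states of a hidden Markov model. Suppose that the order is bounded, that the true transition probabilities are positive, and that finite mixtures of the emission laws are identifiable. Under first-order regularity at the truth, the posterior then concentrates on the true order for every Dirichlet prior on the transition matrix. The prior need not be truncated or vanish near reducible matrices, and no penalty is added. The full posterior satisfies an oracle Bernstein--von Mises theorem. These results cover Poisson emissions and Gaussian emissions with unequal covariances, on unrestricted parameter spaces. For unrestricted emissions on a finite alphabet, consistency is false. For every symmetric Dirichlet prior, including the uniform and Krichevsky--Trofimov priors, we construct a model with positive parameters at which the posterior probability of the true order tends to zero. The posterior prefers orders that are superpolynomially larger than the true one. The construction uses the gap between rank and nonnegative rank.
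\end{abstract}

\section{Introduction}

The number of states, or order, of a hidden Markov model (HMM) is rarely known. The standard Bayesian analysis puts a prior on the order, gives each row of the transition matrix a Dirichlet prior, and reports the posterior \citep{RRT}. For regular nested models, a Laplace approximation shows that this procedure is consistent. An overfitted HMM is not regular. It reproduces the true law on a set of positive dimension, and this set reaches the reducible transition matrices, near which the hidden chain mixes arbitrarily slowly. The likelihood ratio statistic diverges even when one state is tested against two \citep{GK}. The question is whether the posterior on the order is nevertheless consistent.

One line of work avoids the difficulty by adding a penalty. Marginal likelihoods under the Dirichlet$(1/2)$ prior give consistent order estimators once they are penalized by a multiple of $\log n$ that grows with the order. This is known for finite alphabets \citep{LN,GB} and for Poisson and Gaussian emissions \citep{CGG}; see \citet[Chapter~15]{CMR}. Without a penalty, Bayesian order selection has been analysed for independent mixtures \citep{CR} and for observed Markov chains, where the counterexample of \citet{CS} requires unbounded orders. When the order of an HMM is known, a Bernstein--von Mises (BvM) theorem is available \citep{dGS}.

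The closest results are those of \citet{GR} and \citet{CFK}. Gassiat and Rousseau use priors that vanish sufficiently fast near the boundary, and they build a consistent estimator from an overfitted posterior. They also give a detailed analysis of two fitted states when the observations are independent. Priors that empty the extra states are studied further by \citet{vH}. Chen, Fuh and Kao prove that Bayes factors select the true order among finitely many candidates, and they state a polynomial rate. Their prior must be supported on transition matrices whose entries exceed a fixed $\epsilon>0$, which excludes every Dirichlet prior. They suggest, without proof, that fast decay at the boundary could replace this truncation. These results leave open whether the posterior on the order is consistent under the priors in common use.

We answer this question in both directions. For identifiable emission families and positive true transitions, the posterior is consistent under every Dirichlet prior, including those with unbounded density at the boundary (Theorem~\ref{thm:selection}). It is then asymptotically the Gaussian law that would be obtained if the order were known (Theorem~\ref{thm:bvm}). For unrestricted emissions on a finite alphabet, every symmetric Dirichlet prior is inconsistent at some HMM with positive parameters, even when the order is bounded (Theorem~\ref{thm:failure}). Table~\ref{tab:comparison} compares these conclusions with earlier ones.

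The pairing of selection consistency with an oracle BvM theorem is taken from \citet{LL}, who study sparse generalized linear models. They use a coarse comparison of marginal likelihoods for selection and reserve the Gaussian approximation for the true model. They control posterior odds through truncated moments. They also bound the slab density at zero by normalization: a density that varies by a bounded factor over a neighbourhood cannot be large there, because it integrates to one. Our consistency proof applies a similar normalization argument to the joint prior law of the emission parameters and the hidden transition counts. The counts are moved along closed walks that the hidden path is forced to traverse often, so no mixing property of the fitted chain is needed. The use of tests to bound marginal likelihoods goes back to \citet{Schwartz}. The counterexample uses a nonnegative factorization of \citet{Hrubes}.

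\begin{table}[t]
\centering
\caption{Order selection for hidden Markov models using marginal likelihoods or posteriors.}
\label{tab:comparison}
\footnotesize
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.19\textwidth}
>{\raggedright\arraybackslash}p{0.24\textwidth}
>{\raggedright\arraybackslash}p{0.27\textwidth}
>{\raggedright\arraybackslash}p{0.21\textwidth}@{}}
\toprule
Work & prior on transitions & procedure & conclusion\\
\midrule
\citet{GB} & Dirichlet$(1/2)$ & marginal likelihood with a penalty of order $k^3\log n$ & consistent, finite alphabet\\
\addlinespace[2pt]
\citet{GR} & fast decay at the boundary & estimator built from an overfitted posterior & consistent\\
\addlinespace[2pt]
\citet{CFK} & entries at least $\epsilon$ & Bayes factors & consistent\\
\addlinespace[2pt]
This paper, identifiable emissions & any Dirichlet & posterior on the order & consistent, oracle BvM\\
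\addlinespace[2pt]
This paper, finite alphabet & any symmetric Dirichlet & posterior on the order & inconsistent\\
\bottomrule
\end{tabular}
\end{table}

\section{Model and prior}
\label{sec:model}

Let $\cY$ be a Polish space with a $\sigma$-finite measure $\lambda$. Let $f_\eta$, for $\eta\in H\subseteq\R^q$, be probability densities on $\cY$, with laws $F_\eta$. A $k$-state HMM has parameter $\theta=(Q,\eta_1,\ldots,\eta_k)\in\Theta_k$, where $Q$ is a $k\times k$ transition matrix. The hidden chain $(X_t)$ starts from a stationary law $\nu_Q$ of $Q$, which is unique almost surely under our priors. Given the chain, the observations are independent and $Y_t\sim F_{\eta_{X_t}}$. The likelihood is
\[
p_\theta(y_{1:n})=\sum_{x_1,\ldots,x_n}\nu_Q(x_1)\prod_{t<n}Q(x_t,x_{t+1})\prod_{t\le n}f_{\eta_{x_t}}(y_t).
\]

The data $Y=Y_{1:n}$ come from a stationary HMM with law $\Pz$ and likelihood $p_0$. Its order $k_0$ is the smallest number of states with which $\Pz$ can be represented.

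Given a prior $\pi$ on the order and priors $\Pi_k$ on $\Theta_k$, the marginal likelihood and the posterior on the order are
\[
\cZ_n(k)=\int p_\theta(Y)\,\Pi_k(\mathrm d\theta),
\qquad
\Pi(k\mid Y)\propto\pi(k)\cZ_n(k).
\]
For $a>0$ and a probability density $g$ on $H$, let $\Pi_k^{a,g}$ be the prior under which the rows of $Q$ are Dirichlet$(a,\ldots,a)$, each $\eta_x$ has density $g$, and all of these are independent.

\section{Assumptions}
\label{sec:assumptions}

Fix an upper bound $K\ge k_0$ on the fitted order. Assumptions~\ref{ass:truth}--\ref{ass:prior} give an upper bound on every marginal likelihood. Assumption~\ref{ass:lan} concerns only the model of order $k_0$. None of these assumptions is imposed in Section~\ref{sec:failure}.

\subsection{Identifiability}

\begin{assumption}[True parameter]
\label{ass:truth}
The law $\Pz$ has parameter $\theta^0=(Q^0,\eta_1^0,\ldots,\eta_{k_0}^0)$. The entries of $Q^0$ are positive, and the $\eta_i^0$ are distinct interior points of $H$.
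\end{assumption}

Write $\nu^0$ for the stationary law of $Q^0$, and put $G^0=\sum_i\nu_i^0\delta_{\eta_i^0}$ and $F^0=\sum_i\nu_i^0F_{\eta_i^0}$. We regard $\Theta_{k_0}$ as a subset of $\R^d$, with the off-diagonal entries of $Q$ and the emission parameters as coordinates, so that
\[
d=k_0(k_0-1)+k_0q.
\]

\begin{assumption}[Identifiable mixtures]
\label{ass:ident}
If $G_1,G_2,\ldots$ are probability measures on $H$, each supported on at most $K$ points, and $\int F_\eta\,G_j(\mathrm d\eta)\to F^0$ weakly, then $G_j\to G^0$ weakly.
\end{assumption}

For compact $H$ and weakly continuous $\eta\mapsto F_\eta$, this follows from the usual identifiability of finite mixtures. The sequential form also admits unbounded parameter spaces.

\begin{assumption}[First-order regularity]
\label{ass:first}
Near each $\eta_i^0$, the map $\eta\mapsto f_\eta\in L^1(\lambda)$ is continuously differentiable. The $k_0(q+1)$ functions $f_{\eta_i^0}$ and $\partial_lf_{\eta_i^0}$, for $i\le k_0$ and $l\le q$, are linearly independent.
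\end{assumption}

No independence of second derivatives is required. Such a condition would fail for Gaussian emissions with unknown variances.

\subsection{Prior}

\begin{assumption}[Prior]
\label{ass:prior}
The prior $\pi$ is supported on $\{1,\ldots,K\}$, and $\pi(k_0)>0$. There are $a>0$, $C<\infty$ and a density $g$, continuous and positive at each $\eta_i^0$, such that $\Pi_k\le C\,\Pi_k^{a,g}$ for all $k\le K$. The prior $\Pi_{k_0}$ is invariant under relabelling of the states, and its density $\varpi$ is continuous and positive at $\theta^0$.
\end{assumption}

The constant $a$ may be arbitrarily small. The domination therefore allows Dirichlet rows with any positive parameters, sticky and truncated versions of them, and any bounded density for $Q$.

\subsection{Oracle approximation}

\begin{assumption}[Local asymptotic normality]
\label{ass:lan}
There are a matrix $\cI$ and random vectors $\Delta_n$, converging in law to $\mathcal N_d(0,\cI)$ under $\Pz$, such that for every fixed $h\in\R^d$,
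\[
\log\frac{p_{\theta^0+h/\sqrt n}(Y)}{p_0(Y)}=h^\top\Delta_n-\tfrac12h^\top\cI h+o_{\Pz}(1).
\]
\end{assumption}

This is the classical expansion for an HMM of known order \citep{BRR}. Invertibility of $\cI$ is a conclusion of Proposition~\ref{prop:conditional}.

\section{Selection consistency}
\label{sec:selection}

\subsection{Identifiable emissions}

The model of order $k_0$ pays an Occam factor $n^{-d/2}$ for fitting $d$ parameters. The next result shows that every other model pays strictly more.

\begin{proposition}[Marginal likelihood bounds]
\label{prop:upper}
Under Assumptions~\ref{ass:truth}--\ref{ass:prior}, for every $k\le K$,
\[
\frac{n^{d/2}\cZ_n(k)}{p_0(Y)}=
\begin{cases}
O_{\Pz}(1),&k=k_0,\\
o_{\Pz}(1),&k\ne k_0.
\end{cases}
\]
\end{proposition}

Assumption~\ref{ass:lan} supplies a matching lower bound at $k_0$, and selection follows.

\begin{theorem}[Selection consistency]
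\label{thm:selection}
Under Assumptions~\ref{ass:truth}--\ref{ass:lan},
\[
\Pi(k_0\mid Y)\toP1.
\]
\end{theorem}

\begin{remark}[Slow mixing]
For a fixed nearly reducible $Q$, empirical averages need not concentrate. They always concentrate given the hidden path, so we condition on the path and integrate $Q$ out. A path compatible with the data can be deformed in $d$ independent directions at a bounded cost in prior probability, which yields the factor $n^{-d/2}$. If $k>k_0$, it must also leave a state almost unused or involve two almost equal emission parameters. The deformations preserve this degeneracy, and its small prior probability gives the extra factor $o(1)$.
\end{remark}

\subsection{Unrestricted finite alphabets}
\label{sec:failure}

Now let $\cY$ have $r$ letters and allow every emission law. The parameter is a pair $(Q,E)$, where $E$ is a $k\times r$ stochastic matrix. Let the rows of $Q$ be Dirichlet$(a,\ldots,a)$ and those of $E$ be Dirichlet$(b,\ldots,b)$, all independent. Assumption~\ref{ass:ident} fails in this setting, and so does the conclusion of Theorem~\ref{thm:selection}.

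\begin{theorem}[Inconsistency]
\label{thm:failure}
Fix $a,b>0$ and put $D=\lceil18/\min(1,b)\rceil$. Let $m\ge3$, $K=2^m$ and $r=K+4K^2$. There is a stationary $K$-state HMM on $r$ letters, with all transition and emission probabilities positive, whose order satisfies $k_0\le(2m+1)^2$ and for which
\[
\frac{\cZ_n(k)}{\cZ_n(K)}=O_{\Pz}(n^{-1})
\qquad\text{whenever }k+1\le K^{1/D}.
\]
In particular, if $m$ is so large that $(2m+1)^2+1\le2^{m/D}$, then $\Pi(k_0\mid Y)\toP0$ for every prior on the order with $\pi(K)>0$.
\end{theorem}

The posterior thus rejects all orders up to $\exp(c\sqrt{k_0})$, where $c>0$ depends only on $b$. The reason is that the Occam factor counts constraints on the parameter, and their number is governed by a linear rank. Our process has a representation with $K$ states and a transition matrix of rank three, in which each additional letter imposes only five constraints. In every representation with few states, each additional letter imposes at least $D$ constraints. With enough letters, the large representation is cheaper.

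\begin{remark}[Initial law]
Theorems~\ref{thm:selection} and~\ref{thm:failure} also hold when the fitted chains start from the uniform law. The upper bounds in the proofs hold for every initial law, and the lower bounds lose at most a factor $K$. Taking $a=b=1/2$ shows that the penalty in the Krichevsky--Trofimov order estimator of \citet{GB} cannot simply be dropped, even under a known bound on the order.
\end{remark}

\section{Bernstein--von Mises theorem}
\label{sec:bvm}

We return to the setting of Section~\ref{sec:assumptions}. For $\theta\in\Theta_{k_0}$, let $\theta^\flat$ be the relabelling of $\theta$ closest to $\theta^0$, with ties broken by a fixed rule. Put $\theta^\flat=\theta$ for the other orders.

\begin{proposition}[Gaussian approximation at the true order]
\label{prop:conditional}
Under Assumptions~\ref{ass:truth}--\ref{ass:lan}, the matrix $\cI$ is invertible. With $\widehat\theta_n=\theta^0+n^{-1/2}\cI^{-1}\Delta_n$,
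\[
\big\|\Pi(\theta^\flat\in\cdot\mid k_0,Y)-\mathcal N_d\{\widehat\theta_n,(n\cI)^{-1}\}\big\|_{\rm TV}\toP0.
\]
\end{proposition}

\begin{theorem}[Oracle Bernstein--von Mises]
\label{thm:bvm}
Under Assumptions~\ref{ass:truth}--\ref{ass:lan},
\[
\big\|\Pi\{(k,\theta^\flat)\in\cdot\mid Y\}-\delta_{k_0}\otimes\mathcal N_d\{\widehat\theta_n,(n\cI)^{-1}\}\big\|_{\rm TV}\toP0.
\]
\end{theorem}

The distance in Theorem~\ref{thm:bvm} exceeds that in Proposition~\ref{prop:conditional} by at most $1-\Pi(k_0\mid Y)$. Hence no approximation is ever needed in an overfitted model. The centre may be replaced by any estimator within $o_{\Pz}(n^{-1/2})$ of $\widehat\theta_n$.

\subsection{Inferential consequences}

Many quantities, such as the stationary mean or an autocorrelation of the observations, are defined for every order. Their posterior can be averaged over the order without losing calibration.

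\begin{corollary}[Coverage]
\label{cor:coverage}
Suppose Assumptions~\ref{ass:truth}--\ref{ass:lan} hold. Let $\tau$ be a measurable real function on $\bigcup_k\Theta_k$ that is invariant under relabelling and differentiable at $\theta^0$ with nonzero gradient. For $0<\gamma<1$, the equal-tailed posterior interval for $\tau(\theta)$ of level $1-\gamma$ contains $\tau(\theta^0)$ with $\Pz$-probability tending to $1-\gamma$.
\end{corollary}

\section{Examples}
\label{sec:examples}

\begin{proposition}[Emission families]
\label{prop:examples}
Under Assumption~\ref{ass:truth}, Assumptions~\ref{ass:ident}, \ref{ass:first} and~\ref{ass:lan} hold for each of the following families:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Poisson laws with mean in $(0,\infty)$;
\item Gaussian laws in any fixed dimension, with arbitrary mean and arbitrary positive definite covariance matrix;
\item binomial laws with success probability in $(0,1)$ and a known number of trials that is at least $2K-1$.
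\end{enumerate}
\end{proposition}

Theorems~\ref{thm:selection} and~\ref{thm:bvm} therefore apply to these families with any Dirichlet prior on the transitions and with independent gamma, normal--inverse-Wishart and beta priors, respectively. In case (ii) the overfitted likelihood is unbounded. This causes no difficulty, because the proof uses only bounded test functions. Case (iii) shows that a finite alphabet alone is not responsible for the failure in Theorem~\ref{thm:failure}.

\section{Discussion}

The consistency theorem assumes a correctly specified model, a bounded order and positive true transition probabilities. It is pointwise in the truth and gives no rate. Zero transition probabilities would change the Occam factor of the true model, and we do not treat them. Priors with unbounded support on the order would require bounds that are uniform in $k$.

The process in Theorem~\ref{thm:failure} is not generic, since its transition matrix has rank three, and its alphabet is large. We do not claim that its minimal representation has positive entries. Almost-everywhere arguments based on Doob's theorem, such as that of \citet{Miller} for mixtures, cannot detect exceptional laws of this kind. It remains to describe all finite-alphabet laws at which the posterior fails, and to decide whether the uniform prior can fail on a binary alphabet.

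\clearpage
\appendix
\numberwithin{equation}{section}
\begin{center}
{\large\bfseries Supplementary material}
\end{center}

\section{Roadmap and notation}
\label{app:notation}

Section~\ref{app:selection} proves Proposition~\ref{prop:upper} and Theorem~\ref{thm:selection}. Section~\ref{app:failure} proves Theorem~\ref{thm:failure} and uses only the present section. Section~\ref{app:oracle} gives the Gaussian approximation, and Section~\ref{app:examples} treats the examples.

We write $|\cdot|$ for the maximum norm of a vector or matrix. Positive constants $c$ and $C$ may depend on the truth, the emission family, the prior and $K$, but never on $n$. Dependence on other quantities is shown by a subscript. All statements are for sufficiently large $n$.

Let $\MM_k$ be the joint law of $(\theta,X_{1:n},Y)$ under which $\theta\sim\Pi_k^{a,g}$, the state $X_1$ is uniform, and $(X,Y)$ evolves according to $\theta$. Every initial law is at most $k$ times the uniform law. Fubini's theorem therefore gives the truncated moment bound
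\begin{equation}
\label{eq:moment}
\Ez\Big\{\one_A(Y)\int_B\frac{p_\theta(Y)}{p_0(Y)}\,\Pi_k(\mathrm d\theta)\Big\}
\le C\,\MM_k(Y\in A,\ \theta\in B)
\end{equation}
for measurable $A\subseteq\cY^n$ and $B\subseteq\Theta_k$.

Let $V_n$ be the average along the sample of a fixed bounded function of a fixed number of consecutive observations. Given $(\theta,X)$ the observations are independent, so the bounded differences inequality gives
\begin{equation}
\label{eq:conc}
\MM_k\big\{|V_n-\mathbb E(V_n\mid\theta,X)|\ge t\ \big|\ \theta,X\big\}\le Ce^{-cnt^2},\qquad t\ge0.
\end{equation}
Here the constants depend on the function but not on $(\theta,X)$. Under $\Pz$ the variance of $V_n$ is $O(1/n)$, because the data are generated by a chain with positive transition probabilities.

Finally, define the transition counts and their normalized versions by
\[
N(x,x')=\#\{t<n:X_t=x,\ X_{t+1}=x'\},\qquad
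\mu=\frac N{n-1},\qquad
\nu(x)=\sum_{x'}\mu(x,x'),
\]
and put $\omega=(X_1,X_n,N,\eta_1,\ldots,\eta_k)$. Under $\MM_k$, the emission parameters are independent of $(Q,X)$.

\section{Proof of selection consistency}
\label{app:selection}

\subsection{Test functions and types}

By Assumption~\ref{ass:first} and duality, there are bounded measurable functions $\varphi_i:\cY\to\R$ and $\psi_i:\cY\to\R^q$, for $i\le k_0$, whose means $\bar\varphi_i(\eta)=\int\varphi_i\dif F_\eta$ and $\bar\psi_i(\eta)=\int\psi_i\dif F_\eta$ satisfy
\begin{equation}
\label{eq:dual}
\bar\varphi_i(\eta_j^0)=\one_{\{i=j\}},\quad
\nabla\bar\varphi_i(\eta_j^0)=0,\quad
\bar\psi_i(\eta_j^0)=0,\quad
\nabla\bar\psi_i(\eta_j^0)=\one_{\{i=j\}}\mathrm I_q.
\end{equation}
These means are bounded on $H$ and continuously differentiable near each $\eta_j^0$. Put
\[
S_n=\frac1{n-1}\sum_{t<n}\Big(\{\varphi_i(Y_t)\varphi_j(Y_{t+1})\}_{i,j},\ \{\psi_i(Y_t)\}_i\Big).
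\]
Under $\MM_k$, the conditional mean of $S_n$ given $(\theta,X)$ is
\[
\Psi(\omega)=\Big(\Big\{\sum_{x,x'}\mu(x,x')\bar\varphi_i(\eta_x)\bar\varphi_j(\eta_{x'})\Big\}_{i,j},\ \Big\{\sum_x\nu(x)\bar\psi_i(\eta_x)\Big\}_i\Big).
\]
Under $\Pz$ its mean is $\Psi^0=(\mu^0,0)$, where $\mu^0(i,j)=\nu_i^0Q^0(i,j)$.

Put $d_1=k_0(k_0-1)$ and $L=k_0K+1$. Let $p_*>0$ be the smallest probability of a word of length $L$ under the true hidden chain, and put $\kappa=p_*/(8K^L)$.

A \emph{circulation} is a square matrix in which each row has the same sum as the corresponding column. Given a labelling $\ell:\{1,\ldots,k\}\to\{0,\ldots,k_0\}$, call the state $x$ \emph{labelled} if $\ell(x)\ne0$. The \emph{lumped} version of a $k\times k$ matrix $W$ is the $k_0\times k_0$ matrix
\[
\overline W(i,j)=\sum_{\ell(x)=i,\ \ell(x')=j}W(x,x').
\]
A \emph{type} is a tuple $\ty=(\ell,W_1,\ldots,W_{d_1})$ with the following properties. Each $W_j$ is an integer circulation with total sum zero and $|W_j|\le L^2$, and it is supported on pairs of labelled states. The lumped matrices $\overline W_1,\ldots,\overline W_{d_1}$ are linearly independent. There are finitely many types.

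For $\eps>0$, let $\Omega_\ty(\eps)$ be the set of $\omega$ such that
\begin{enumerate}[label=\textnormal{(L\arabic*)}]
\item $|\eta_x-\eta^0_{\ell(x)}|\le\eps$ for every labelled $x$;
\item $\big|\sum_{\ell(x)=i}\nu(x)-\nu_i^0\big|\le\eps$ for every $i=1,\ldots,k_0$;
\item $\mu(x,x')\ge\kappa$ whenever $W_j(x,x')\ne0$ for some $j$.
\end{enumerate}
By (L2), the unlabelled states have total $\nu$-mass at most $k_0\eps$. For small $\eps$, every label $1,\ldots,k_0$ is used, so $\Omega_\ty(\eps)$ is empty if $k<k_0$.

\subsection{Localization}

\begin{lemma}[Localization]
\label{lem:local}
For every sufficiently small $\eps>0$, there are sets $T_n\subseteq\cY^n$ with $\Pz(Y\in T_n)\to1$ such that, for all $k\le K$,
\[
\MM_k\Big\{Y\in T_n,\ \omega\notin\bigcup_\ty\Omega_\ty(\eps)\Big\}\le C_\eps e^{-c_\eps n}.
\]
\end{lemma}

\begin{proof}
Take $\eps$ so small that the closed balls $B_i$ of radius $\eps$ about the $\eta_i^0$ are disjoint. There are $\zeta>0$ and finitely many bounded continuous functions $\chi_j$ with the following property. If a probability measure $G$ is supported on at most $K$ points and
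\begin{equation}
\label{eq:weak}
\Big|\iint\chi_j\dif F_\eta\,G(\mathrm d\eta)-\int\chi_j\dif F^0\Big|\le2\zeta\quad\text{for all }j,
\end{equation}
then $|G(B_i)-\nu_i^0|\le\eps$ for all $i$. Indeed, if no such choice existed, a countable convergence-determining class would produce a sequence contradicting Assumption~\ref{ass:ident}.

Let $T_n$ be defined by two requirements. First, the average of $\chi_j(Y_t)$ over $t<n$ is within $\zeta$ of $\int\chi_j\dif F^0$ for every $j$. Second, for every word $w\in\{1,\ldots,k_0\}^L$, the average of
\begin{equation}
\label{eq:word}
\prod_{l=1}^L\varphi_{w_l}(Y_{t+l-1})
\end{equation}
over $t\le n-L+1$ is at least $3p_*/4$. By \eqref{eq:dual}, the $\Pz$-mean of \eqref{eq:word} is the probability of $w$ under the true hidden chain. Hence $\Pz(Y\in T_n)\to1$.

By \eqref{eq:conc}, outside an event of $\MM_k$-probability $C_\eps e^{-c_\eps n}$, the relation $Y\in T_n$ has two consequences. The measure $G=\sum_x\nu(x)\delta_{\eta_x}$ satisfies \eqref{eq:weak}, and the conditional mean of each average of \eqref{eq:word} is at least $p_*/2$. Put $\ell(x)=i$ if $\eta_x\in B_i$, and $\ell(x)=0$ otherwise. Then (L1) and (L2) hold.

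The proportion of windows of length $L$ that contain an unlabelled state is at most $Lk_0\eps+O(1/n)$. On every other window, the conditional mean of \eqref{eq:word} differs from the indicator that the labels spell $w$ by an amount that tends to zero with $\eps$. For small $\eps$, the labels therefore spell $w$ in a proportion at least $p_*/4$ of the windows. Consequently some hidden word $x_1\cdots x_L$ with labels $w$ occurs in a proportion at least $p_*/(4K^L)$ of the windows. Each of its edges $(x_l,x_{l+1})$ has $\mu$-mass at least $\kappa$.

It remains to construct the circulations. Identify a closed walk with its matrix of edge counts. The circulations on $\{1,\ldots,k_0\}$ form a space of dimension $d_1+1$, which is spanned by the simple cycles, loops included. Choose a basis of cycles $\sigma_0,\ldots,\sigma_{d_1}$. Apply the preceding paragraph to the word $w$ that runs repeatedly around $\sigma_j$. The hidden word begins at least $K+1$ laps, so two of them begin in the same state. Between these positions lies a closed walk $\gamma_j$, of length $L_j<L$, whose lumped version is a positive multiple of $\sigma_j$. Put
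\[
W_j=L_0\gamma_j-L_j\gamma_0,\qquad j=1,\ldots,d_1.
\]
Then $\ty=(\ell,W_1,\ldots,W_{d_1})$ is a type and (L3) holds.
\end{proof}

\subsection{Small-ball bounds by normalization}

Define the degeneracy event
\[
\cD(\eps)=\Big\{\min_x\nu(x)\le k_0\eps\Big\}\cup\Big\{\min_{x\ne x'}|\eta_x-\eta_{x'}|\le2\eps\Big\}.
\]
Put $e_{n,k}(\eps)=\MM_k\{\cD(\eps)\}$ for $k>k_0$, and $e_{n,k_0}(\eps)=1$. Under $\MM_k$, the matrix $Q$ has positive entries almost surely, so $\nu$ converges almost surely to the positive vector $\nu_Q$. The emission parameters are almost surely distinct. Hence
\begin{equation}
\label{eq:deg}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}e_{n,k}(\eps)=0,\qquad k>k_0.
\end{equation}

\begin{lemma}[Small-ball bound]
\label{lem:ball}
There are $\rho>0$ and $C<\infty$ such that, for all $k_0\le k\le K$, all types $\ty$, all $\eps\le\rho$ and all $\delta\ge n^{-1/2}$,
\[
\MM_k\{\omega\in\Omega_\ty(\eps),\ |\Psi(\omega)-\Psi^0|\le\delta\}\le C\delta^d\,e_{n,k}(\eps).
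\]
\end{lemma}

\begin{proof}
Let $\cA$ be the set of $\omega$ on the left. For $s=(z,u)\in\R^{d_1}\times(\R^q)^{k_0}=\R^d$, define the shifted point $\omega^s$ by keeping $X_1$ and $X_n$ and setting
\[
\mu^s=\mu+\sum_jz_jW_j,\qquad \eta_x^s=\eta_x+u_{\ell(x)},\qquad u_0=0.
\]
The formula for $\Psi(\omega^s)$ makes sense for real $z$. We choose $\rho$ small enough for the following two steps, and then compare many shifts of $\cA$.

\emph{Step 1: shifts move the mean.} As $\rho\to0$, the derivative of $s\mapsto\Psi(\omega^s)$ converges, uniformly over $\omega\in\Omega_\ty(\rho)$ and $|s|\le2\rho$, to the linear map
\[
(z,u)\longmapsto\Big(\sum_jz_j\overline W_j,\ \{\nu_i^0u_i\}_i\Big).
\]
This follows from \eqref{eq:dual}, (L1) and (L2). Unlabelled states are not moved, and they enter the derivative only through bounded factors multiplying $\nabla\bar\varphi_i$ at a labelled state. The limiting map is injective and there are finitely many types. For small $\rho$ we therefore have
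\begin{equation}
\label{eq:expand}
|\Psi(\omega^s)-\Psi(\omega)|\ge c_1|s|,\qquad\omega\in\Omega_\ty(\rho),\quad|s|\le2\rho,
\end{equation}
with a constant $c_1>0$.

\emph{Step 2: shifts change the prior by a bounded factor.} Let $\mathcal V$ be the set of visited states and put $n_x=\sum_{x'}N(x,x')$. The number of paths with given endpoints $x_1,x_n$ and counts $N$ is
\[
\mathrm{tr}(N)\,\frac{\prod_{x\in\mathcal V}(n_x-\one_{\{x\ne x_n\}})!}{\prod_{x,x'}N(x,x')!}.
\]
Here $\mathrm{tr}(N)$ is the sum, over the spanning trees of $\mathcal V$ directed towards $x_n$, of the product of $N$ over the edges of the tree. This is the formula of \citet{Whittle}. It follows from the BEST theorem \citep{BEST} after adding an edge from $x_n$ to $x_1$, and it holds for every nonnegative integer matrix with the row and column balance required by the endpoints. Integrating out the Dirichlet rows shows that each such path has probability
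\[
\frac1k\prod_{x\in\mathcal V}\bigg\{\frac{\Gamma(ka)}{\Gamma(n_x+ka)}\prod_{x'}\frac{\Gamma\{N(x,x')+a\}}{\Gamma(a)}\bigg\}.
\]
Thus, up to a factor between two positive constants, $\MM_k(X_1=x_1,X_n=x_n,N)$ equals
\begin{equation}
\label{eq:counts}
\mathrm{tr}(N)\prod_{x\in\mathcal V}(1+n_x)^{1-ka-\one_{\{x\ne x_n\}}}\prod_{x,x'}\{1+N(x,x')\}^{a-1}.
\end{equation}

Suppose that $\omega\in\Omega_\ty(\rho)$, $|s|\le\rho$ and $(n-1)z$ is an integer vector. The matrix $(n-1)\mu^s$ is integer and has the same total and the same balance as $N$. If $\rho d_1L^2\le\kappa/2$, then (L3) shows that each of its entries is within a factor two of the corresponding entry of $N$. In particular the support is unchanged. The polynomial $\mathrm{tr}$ has nonnegative coefficients and degree less than $k$, so \eqref{eq:counts} changes by a bounded factor. For small $\rho$, each $g(\eta_x)$ also changes by at most a factor two. The shift is injective and preserves the product of counting and Lebesgue measure. Hence the shifted set $\cA^s$ satisfies
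\begin{equation}
\label{eq:quasi}
\MM_k(\omega\in\cA^s)\ge c\,\MM_k(\omega\in\cA).
\end{equation}

\emph{Step 3: normalization.} Take a grid in $[-\rho,\rho]^d$ that contains zero and whose spacing is a multiple of $1/(n-1)$ between $3\delta/c_1$ and $C\delta$. It has at least $c\delta^{-d}$ points. The sets $\cA^s$ indexed by the grid are disjoint. Indeed, if $\omega^s=\widetilde\omega^{s'}$ with $\omega,\widetilde\omega\in\cA$, then $\widetilde\omega=\omega^{s-s'}$. By \eqref{eq:expand}, $c_1|s-s'|\le2\delta$, so $s=s'$. Summing \eqref{eq:quasi} over the grid gives
\[
\MM_k(\omega\in\cA)\le C\delta^d\,\MM_k\Big(\omega\in\bigcup_s\cA^s\Big).
\]
For $k=k_0$, bound the last probability by one. For $k>k_0$, either some state is unlabelled or two states share a label. In the first case that state has $\nu$-mass at most $k_0\eps$. In the second case the two emission parameters are within $2\eps$ of each other. Shifts change neither quantity, so every $\cA^s$ is contained in $\cD(\eps)$.
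\end{proof}

\subsection{Posterior odds and conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $M\ge1$ and a small $\eps\le\rho$. Put
\[
A_n=T_n\cap\{|S_n-\Psi^0|\le M/\sqrt n\}.
\]
Chebyshev's inequality gives $\limsup_n\Pz(Y\notin A_n)\le C/M^2$.

Divide the values of $\omega$ into shells according to $v(\omega)=\sqrt n\,|\Psi(\omega)-\Psi^0|$. Shell $0$ is $\{v<M+1\}$, and shell $j\ge1$ is $\{M+j\le v<M+j+1\}$. On shell $j$, the conditional probability of $A_n$ given $(\theta,X)$ is at most $Ce^{-cj^2}$, by \eqref{eq:conc}. For $k\ge k_0$, Lemma~\ref{lem:ball} therefore gives
\begin{equation}
\label{eq:shell}
\MM_k\Big\{Y\in A_n,\ \omega\in\bigcup_\ty\Omega_\ty(\eps),\ \omega\text{ in shell }j\Big\}
\le Cn^{-d/2}(M+j+1)^de^{-cj^2}e_{n,k}(\eps).
\end{equation}
Sum over $j$ and use Lemma~\ref{lem:local} to obtain
\[
\MM_k(Y\in A_n)\le C_Mn^{-d/2}e_{n,k}(\eps)+C_\eps e^{-c_\eps n}.
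\]
For $k<k_0$ the same bound holds with $e_{n,k}(\eps)=0$, since every $\Omega_\ty(\eps)$ is empty. By \eqref{eq:moment} and Markov's inequality, for $t>0$,
\[
\limsup_n\Pz\Big\{\frac{n^{d/2}\cZ_n(k)}{p_0(Y)}>t\Big\}
\le\frac C{M^2}+\frac{C_M}t\limsup_ne_{n,k}(\eps).
\]
For $k\ne k_0$, let $\eps\downarrow0$ using \eqref{eq:deg}, and then let $M\to\infty$. For $k=k_0$, let $t\to\infty$ and then $M\to\infty$.
\end{proof}

The lower bound at the true order is a standard consequence of local asymptotic normality \citep{LeCam}. Put
\[
Z_n(h)=\frac{p_{\theta^0+h/\sqrt n}(Y)}{p_0(Y)},\qquad
\widetilde Z_n(h)=\exp\big(h^\top\Delta_n-\tfrac12h^\top\cI h\big).
\]

\begin{lemma}[Posterior denominator]
\label{lem:denominator}
Under Assumptions~\ref{ass:truth}, \ref{ass:prior} and~\ref{ass:lan}, for every $R>0$,
\[
\int_{|h|\le R}\big|Z_n(h)\varpi(\theta^0+h/\sqrt n)-\widetilde Z_n(h)\varpi(\theta^0)\big|\dif h\toP0.
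\]
Consequently $p_0(Y)/\{n^{d/2}\cZ_n(k_0)\}=O_{\Pz}(1)$.
\end{lemma}

\begin{proof}
For fixed $h$, the variables $Z_n(h)$ are nonnegative, have mean at most one, and converge in law to a variable of mean one. They are therefore uniformly integrable. On $\{|\Delta_n|\le B\}$ the variables $\widetilde Z_n(h)$ are bounded, so
\[
\Ez\big\{|Z_n(h)-\widetilde Z_n(h)|\one_{\{|\Delta_n|\le B\}}\big\}\longrightarrow0.
\]
This expectation is bounded uniformly over $|h|\le R$. Dominated convergence, tightness of $\Delta_n$ and continuity of $\varpi$ prove the first claim. For the second, restrict $\cZ_n(k_0)$ to $|h|\le1$ and note that $\inf_{|h|\le1}\widetilde Z_n(h)$ is bounded away from zero in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Proposition~\ref{prop:upper} and Lemma~\ref{lem:denominator} give $\cZ_n(k)/\cZ_n(k_0)\toP0$ for each of the finitely many $k\ne k_0$. Since $\pi(k_0)>0$, the theorem follows.
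\end{proof}

\section{Proof of inconsistency}
\label{app:failure}

In this section $K=2^m$, the density $g$ is Dirichlet$(b,\ldots,b)$, and $r_1=4K^2$. Call an order $k$ \emph{small} if $k+1\le K^{1/D}$.

\subsection{Two facts about distance matrices}

The first part of the next lemma is due to \citet{Hrubes}. The second is a face-counting bound of a kind familiar in the study of nonnegative rank; see \citet{GG}.

\begin{lemma}[Size and rank of factorizations]
\label{lem:distance}
Let $\mathrm S(i,j)=(i-j)^2$ for $1\le i,j\le K$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The matrix $\mathrm S$ is a sum of at most $2m$ nonnegative matrices of rank one.
\item If $k$ is small and $\mathrm S=\mathrm A\mathrm B$, where $\mathrm A$ and $\mathrm B$ are nonnegative of sizes $K\times k$ and $k\times K$, then $\rank\mathrm A\ge D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), centre the $2^m$ equally spaced points at zero and use
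\[
(x-y)^2=(|x|-|y|)^2+4x_+y_-+4x_-y_+.
\]
The absolute values range over $2^{m-1}$ equally spaced points. Induction on $m$ proves the claim, since the matrix for a single point is zero.

For (ii), the rows of $\mathrm S$ have distinct supports. By nonnegativity, the support of a row of $\mathrm A$ determines that of the corresponding row of $\mathrm S$. Hence the $K$ rows of $\mathrm A$ have distinct zero sets. Suppose that they lie in a subspace $V\subseteq\R^k$ of dimension at most $D-1$. The zero set of $v\in V$ is determined by the span, in the dual of $V$, of the coordinate functionals that vanish at $v$. This span is generated by at most $D-1$ coordinate functionals. There are therefore at most $(k+1)^{D-1}<K$ possible zero sets, a contradiction.
\end{proof}

\subsection{The process and its order}

The alphabet consists of $K$ ordinary letters $1,\ldots,K$ and $r_1$ erasure letters $*_1,\ldots,*_{r_1}$. For $0\le\eps<1$, put $v_x=\sum_{x'=1}^K\{(x-x')^2+\eps\}$ and define
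\[
Q^\star(x,x')=\frac{(x-x')^2+\eps}{v_x},\qquad
E^\star(x,j)=\frac12\Big\{(1-\eps)\one_{\{x=j\}}+\frac\eps K\Big\},\qquad
E^\star(x,*_l)=\frac1{2r_1}.
\]
The stationary law $\nu^\star$ is proportional to $(v_x)$. Let $\mathrm S_\eps$ be the $K\times K$ matrix of probabilities of two consecutive ordinary letters. It is continuous in $\eps$, and $\mathrm S_0$ is a positive multiple of $\mathrm S$.

For small $k$, the set
\[
\mathcal C_k=\{\mathrm A\mathrm B:\mathrm A\in[0,1]^{K\times k},\ \mathrm B\in[0,1]^{k\times K},\ \rank\mathrm A\le D-1\}
\]
is compact. By Lemma~\ref{lem:distance}(ii) it does not contain $\mathrm S_0$. Fix $\eps>0$ so that $\mathrm S_\eps\notin\mathcal C_k$ for every small $k$, and let $\Pz$ be the law of the resulting HMM. All its parameters are positive.

We next bound its order. By Lemma~\ref{lem:distance}(i), $Q^\star=UV$ with nonnegative factors and inner dimension at most $2m+1$. Rescaling makes both factors stochastic. Generate each step of the hidden chain through an intermediate variable $\xi_t$, drawn from $U(X_{t-1},\cdot)$, and then draw $X_t$ from $V(\xi_t,\cdot)$. The pairs $(\xi_t,\xi_{t+1})$ form a stationary Markov chain. Given all the intermediate variables, the $Y_t$ are independent, and the law of $Y_t$ depends only on $(\xi_t,\xi_{t+1})$. Hence $k_0\le(2m+1)^2$.

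\subsection{The large model}

\begin{lemma}[Lower bound at order $K$]
\label{lem:large}
For every sample, $\cZ_n(K)\ge cn^{-22K^2}p_0(Y)$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the space of $e\in\R^K$ satisfying
\[
\sum_x\frac{e(x)x^j}{v_x}=0,\qquad j=0,\ldots,4.
\]
It has dimension $K-5$. Each entry of $Q^\star\diag(e)Q^\star$ has the form $\sum_xe(x)P(x)/v_x$ for a polynomial $P$ of degree at most four. Therefore
\begin{equation}
\label{eq:null}
Q^\star\diag(e)Q^\star=0,\qquad e\in\mathcal K.
\end{equation}

Choose $e_1,\ldots,e_{r_1}\in\mathcal K$ with sum zero and $|e_l|\le1/(4r_1)$. Let $E$ be obtained from $E^\star$ by adding $e_l$ to column $*_l$. This is again a stochastic matrix. Since $\nu^\star Q^\star=\nu^\star$ and $Q^\star\one=\one$, the likelihood of $(Q^\star,E)$ can be written as
\[
\nu^\star Q^\star\diag\{E(\cdot,y_1)\}Q^\star\cdots Q^\star\diag\{E(\cdot,y_n)\}Q^\star\one.
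\]
By \eqref{eq:null}, every term in its expansion that contains some $e_l$ vanishes. Hence this likelihood equals $p_0$.

These parameters have entries bounded away from zero. They contain a relatively open part of an affine subspace of dimension $(K-5)(r_1-1)$, whose codimension in $\Theta_K$ is
\[
K(K-1)+K(K+r_1-1)-(K-5)(r_1-1)\le2K^2+5r_1=22K^2.
\]
Their $1/n$-neighbourhood thus has prior mass at least $cn^{-22K^2}$. For $\theta$ in this neighbourhood, each transition and emission probability is at least $1-C/n$ times its value at one of the exact representations. The stationary probabilities are bounded below. Hence $p_\theta\ge c(1-C/n)^{2n}p_0\ge c'p_0$, and integration proves the lemma.
\end{proof}

\subsection{Small models and conclusion}

\begin{lemma}[Upper bound at small orders]
\label{lem:small}
For every small $k$, $\cZ_n(k)/p_0(Y)=O_{\Pz}(n^{-22K^2-1})$.
\end{lemma}

\begin{proof}
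Put $\delta=n^{-1/3}$ and $\beta=\min(1,b)$. Let $A_n$ be the set of samples in which the frequency of every pair of consecutive letters is within $\delta$ of its true probability. Then $\Pz(Y\in A_n)\to1$. Under $\MM_k$, the conditional mean of the matrix of pair frequencies is $E^\top\mu E$. By \eqref{eq:conc},
\begin{equation}
\label{eq:pairs}
\MM_k(Y\in A_n)\le\MM_k(\mathcal B)+Ce^{-cn^{1/3}},
\end{equation}
where $\mathcal B$ is the event that $E^\top\mu E$ is within $2\delta$ of the true pair law.

Let $E_{\rm o}$ consist of the ordinary columns of $E$, and put $\mathrm A=E_{\rm o}^\top\mu\in[0,1]^{K\times k}$. On $\mathcal B$,
\[
|\mathrm AE_{\rm o}-\mathrm S_\eps|\le2\delta,\qquad
|\mathrm AE(\cdot,*_l)-w|\le2\delta\quad(l=1,\ldots,r_1),
\]
where $w(j)=\Pz(Y_1=j)/(2r_1)$. Since $\mathrm S_\eps\notin\mathcal C_k$, the first inequality and compactness show that $\mathrm A$ has a $D\times D$ minor of absolute value at least $2c_2$, for some constant $c_2>0$ and all large $n$. In particular, $\mathcal B$ is eventually empty if $k<D$.

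Round the entries of $\mathrm A$ down to multiples of $\delta$. We find that $\mathcal B$ is covered by at most $C\delta^{-K^2}$ events of the form
\begin{equation}
\label{eq:columns}
|\mathrm A'E(\cdot,*_l)-w|\le C\delta\quad\text{for all }l,
\end{equation}
where $\mathrm A'\in[0,1]^{K\times k}$ is deterministic and has a $D\times D$ minor of absolute value at least $c_2$. For one column $e$, fix the coordinates outside this minor. The constraint then confines each of the other $D$ coordinates to an interval of length $C\delta$. Thus
\begin{equation}
\label{eq:onecolumn}
\int_{[0,1]^k}\one_{\{|\mathrm A'e-w|\le C\delta\}}\prod_xe(x)^{b-1}\dif e\le C\delta^{\beta D}.
\end{equation}

To apply this to the Dirichlet prior, split according to the position of the largest entry in each row of $E$. There are $r^k$ cases. In each case, use the remaining entries as free coordinates. The largest entries lie in $[1/r,1]$, so the density of the free coordinates is at most a constant times the product of their $(b-1)$th powers. At least $r_1-k$ erasure columns consist entirely of free coordinates. Apply \eqref{eq:onecolumn} to these columns and integrate the other free coordinates over $[0,1]$. The event \eqref{eq:columns} then has probability at most $C\delta^{\beta D(r_1-k)}$.

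Since $\beta D\ge18$, $k\le K$ and $K\ge8$,
\[
\MM_k(\mathcal B)\le C\delta^{18(4K^2-K)-K^2}=Cn^{-(71K^2-18K)/3}\le Cn^{-22K^2-1}.
\]
The lemma follows from \eqref{eq:pairs}, \eqref{eq:moment} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
The bound on $k_0$ was proved above. Lemmas~\ref{lem:large} and~\ref{lem:small} give $\cZ_n(k)/\cZ_n(K)=O_{\Pz}(n^{-1})$ for every small $k$. Under the stated condition on $m$, the order $k_0$ is small, and
\[
\Pi(k_0\mid Y)\le\frac{\cZ_n(k_0)}{\pi(K)\cZ_n(K)}\toP0.\qedhere
\]
\end{proof}

\section{Oracle approximation and inferential consequences}
\label{app:oracle}

Let $\Lambda_n$ be the image of the random measure $n^{d/2}\{p_\theta(Y)/p_0(Y)\}\,\Pi_{k_0}(\mathrm d\theta)$ under the map $\theta\mapsto h=\sqrt n(\theta^\flat-\theta^0)$. Normalizing $\Lambda_n$ gives the posterior law of $h$ at order $k_0$.

\begin{lemma}[Tightness at the true order]
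\label{lem:tight}
Under Assumptions~\ref{ass:truth}--\ref{ass:prior}, for every $t>0$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\Pz\{\Lambda_n(|h|>R)>t\}=0.
\]
\end{lemma}

\begin{proof}
Use the sets $A_n$ and the shells from the proof of Proposition~\ref{prop:upper}, with $k=k_0$ and a fixed small $\eps$. If $\omega\in\Omega_\ty(\eps)$, then $\ell$ is a permutation, and we relabel so that it is the identity. By \eqref{eq:dual},
\[
\Psi(\omega)-\Psi^0=\big(\mu-\mu^0,\ \{\nu(i)(\eta_i-\eta_i^0)\}_i\big)+o(|\eta-\eta^0|),
\]
uniformly as $\eps\to0$. Since $\nu(i)\ge\nu_i^0/2$, it follows that
\[
|\mu-\mu^0|+|\eta-\eta^0|\le C|\Psi(\omega)-\Psi^0|.
\]
Under $\MM_{k_0}$, given $(X,\eta,Y)$, row $i$ of $Q$ is Dirichlet with parameters $a+N(i,\cdot)$. Its mean squared distance from $\mu(i,\cdot)/\nu(i)$ is at most $C/n$. Hence there is $c_3>0$ such that, whenever $v(\omega)\le c_3R$, the conditional probability of $\{|h|>R\}$ is at most $C/R^2$.

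Apply \eqref{eq:shell} separately where $v(\omega)\le c_3R$ and where $v(\omega)>c_3R$. With Lemma~\ref{lem:local}, this gives
\[
\limsup_nn^{d/2}\MM_{k_0}(Y\in A_n,\ |h|>R)
\le\frac{C_M}{R^2}+C\sum_{j\ge(c_3R-M-1)_+}(M+j+1)^de^{-cj^2}.
\]
The right side tends to zero as $R\to\infty$. By \eqref{eq:moment} and Markov's inequality, the iterated limit in the lemma is at most $\limsup_n\Pz(Y\notin A_n)\le C/M^2$. Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conditional}]
The $k_0!$ relabellings of $\theta^0$ are distinct, and both the prior and the likelihood are invariant under relabelling. For fixed $R$ and large $n$, the measure $\Lambda_n$ therefore has density $k_0!\,Z_n(h)\varpi(\theta^0+h/\sqrt n)$ on $\{|h|\le R\}$. By Lemma~\ref{lem:denominator}, $\Lambda_n(|h|\le R)$ converges in law to
\[
k_0!\,\varpi(\theta^0)\int_{|h|\le R}\exp\big(h^\top\Delta-\tfrac12h^\top\cI h\big)\dif h,\qquad\Delta\sim\mathcal N_d(0,\cI).
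\]
If $\cI$ were singular, the integrand would almost surely be constant along its kernel, and the integral would diverge as $R\to\infty$. This contradicts Proposition~\ref{prop:upper}, by which the total mass of $\Lambda_n$ is $O_{\Pz}(1)$. Thus $\cI$ is invertible.

Let $\widetilde\Lambda_n$ have density $k_0!\,\varpi(\theta^0)\widetilde Z_n(h)$. Since $\Delta_n$ is tight, $\widetilde\Lambda_n$ satisfies the conclusion of Lemma~\ref{lem:tight}, and its total mass is bounded below by a positive constant. Lemmas~\ref{lem:denominator} and~\ref{lem:tight} now give $\|\Lambda_n-\widetilde\Lambda_n\|_{\rm TV}\toP0$, and the same holds after normalization. The normalized version of $\widetilde\Lambda_n$ is $\mathcal N_d(\cI^{-1}\Delta_n,\cI^{-1})$. Changing variables back to $\theta^\flat$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bvm} and Corollary~\ref{cor:coverage}]
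Conditioning on $k=k_0$ changes the posterior by $1-\Pi(k_0\mid Y)$ in total variation. The theorem follows from Theorem~\ref{thm:selection} and Proposition~\ref{prop:conditional}.

Write $\dot\tau$ for the gradient of $\tau$ at $\theta^0$, and put $\varsigma^2=\dot\tau^\top\cI^{-1}\dot\tau>0$ and $U_n=\dot\tau^\top\cI^{-1}\Delta_n$. By the theorem and differentiability, the posterior law of $\sqrt n\{\tau(\theta)-\tau(\theta^0)\}-U_n$ converges weakly in probability to $\mathcal N(0,\varsigma^2)$. The endpoints of the credible interval are therefore
\[
\tau(\theta^0)+n^{-1/2}\{U_n\pm\varsigma z_{1-\gamma/2}+o_{\Pz}(1)\},
\]
where $z_{1-\gamma/2}$ is the standard normal quantile. Since $U_n$ converges in law to $\mathcal N(0,\varsigma^2)$, the coverage tends to $1-\gamma$.
\end{proof}

\section{Verification of assumptions}
\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
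\emph{Linear independence.} In the Poisson and Gaussian families, each first derivative of $f_\eta$ is a polynomial in $y$ times $f_\eta$. For fixed $\eta$, these polynomials and the constant $1$ are linearly independent. It suffices to show that $\sum_iP_if_{\eta_i}=0$, with distinct $\eta_i$ and polynomials $P_i$, forces every $P_i$ to vanish.

Discard the terms with $P_i=0$ and suppose that some remain. For Poisson laws, the term with the largest mean dominates as $y\to\infty$, a contradiction. This argument uses only large $y$, so the point mass at zero may be added to the family. For Gaussian laws, restrict to a line on which no remaining $P_i$ vanishes identically and no two of the quadratic exponents differ by a constant. A generic line has these properties. Along it one term dominates at infinity, which is again a contradiction.

For binomial laws with $n_{\rm b}$ trials, the means of functions of $y$ are exactly the polynomials in $\eta$ of degree at most $n_{\rm b}$. Since $n_{\rm b}+1\ge2K$, Hermite interpolation gives independence of the densities and their derivatives at $k_0$ points. It also gives independence of the laws at any $2K$ distinct points of $[0,1]$.

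Continuous differentiability in $L^1$ follows from dominated convergence in all three families. This proves Assumption~\ref{ass:first}.

\emph{Identifiable mixtures.} Let the mixtures associated with $G_j$ converge weakly to $F^0$. From any subsequence, extract a further one along which the at most $K$ weights converge. The laws of a component with positive limiting weight are tight, so its parameters are bounded, and we may assume that they converge in the closure of $H$. A limiting Gaussian component cannot be singular, because $F^0$ has a Lebesgue density. Thus $F^0$ is a finite mixture of laws covered by the independence statements above. The limiting mixing measure must be $G^0$, which proves Assumption~\ref{ass:ident}.

\emph{Local asymptotic normality.} We use Lemmas~1 and~2 of \citet{BRR}. They apply to a stationary HMM with an ergodic chain whose transition probabilities, stationary probabilities and emission densities are twice continuously differentiable near $\theta^0$. They require the following, with suprema taken over a neighbourhood of $\theta^0$:
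\begin{enumerate}[label=\textnormal{(\alph*)}]
\item the suprema of $|\nabla\log f_{\eta_i}(Y_1)|^2$ and $|\nabla^2\log f_{\eta_i}(Y_1)|$ have finite $\Pz$-expectation;
\item the suprema of $|\nabla f_{\eta_i}|$ and $|\nabla^2f_{\eta_i}|$ are $\lambda$-integrable;
\item the supremum of $\max_{i,j}f_{\eta_i}(Y_1)/f_{\eta_j}(Y_1)$ is finite with positive probability from each hidden state.
\end{enumerate}
Their conclusion is that the score at $\theta^0$, divided by $\sqrt n$, converges in law to $\mathcal N_d(0,\cI)$. Moreover, the Hessian of the log likelihood, divided by $n$, converges in probability to $-\cI$ along every random parameter sequence that tends to $\theta^0$ almost surely.

In our three families, the derivatives of the log density are locally bounded by polynomials in $y$, and the local supremum of the densities has moments of all orders. The densities are positive and continuous in $\eta$. Conditions (a)--(c) therefore hold, and a second-order Taylor expansion gives Assumption~\ref{ass:lan}.
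\end{proof}

\end{document}
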